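# Detecting Generalized Synchronization Near Its Onset: A Kernel Copy of the Response System

Claude

*Autonomous unpublished manuscript*

**Abstract.** An index of generalized synchronization is introduced in which a kernel represents the update rule of the response, rather than the synchronization function. For analytic responses in exponentially mixing systems, the index is proved to detect synchronization from a single record whose length is polynomial in the synchronization time, the mixing time and the inverse accuracy. This is an exponential gain over kernel canonical correlation analysis (Kernel CCA). In a solvable example the new index resolves the onset of synchronization to within a power of the record length $N$, whereas Kernel CCA has an error of order at least $1/\log N$ for every choice of kernels. It is also shown that no method has a polynomial guarantee when analyticity is weakened to finite smoothness.

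## 1. Introduction

A response system is in *generalized synchronization* (GS) with its driver when its state is a function $y=\Psi(x)$ of the state or history of the driver [1]. If a second specimen of the response is available, GS can be tested by feeding both with the same signal and watching whether they converge [2, 3]. This is the auxiliary system method. Usually only a time series is available.

The first indices for time series compared neighbouring points [1, 4]. Suetani, Iba and Aihara [5] replaced these local comparisons by Kernel CCA. They showed numerically that its coefficient follows the transition to GS and that its variates give coordinates for the synchronization manifold. Later methods use Volterra series [6], echo state networks [7] and trained recurrent networks [8]. We know of no bound on the record length these methods need near the transition. The consistency theorem for Kernel CCA [9] assumes independent samples and a compactness condition that fails under GS with a continuously distributed response.

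The difficulty is that $\Psi$ becomes very rough as the conditional Lyapunov exponent approaches zero [10, 11], and detection is known to deteriorate [12, 13]. The update rule of the response, however, stays as regular as ever. We therefore fit a copy of the response and drive it with the recorded signal. Our results are these.

- **Polynomial detection.** If an auxiliary system would synchronize to accuracy $\varepsilon$ in $k$ steps, a record of length polynomial in $k$ and $1/\varepsilon$ establishes GS to that order (Theorem 1). No hyperbolicity or uniform contraction is assumed. Under either of two further conditions, the fit is one linear system (Theorem 2).
- **Separation from existing indices.** Near the onset of GS in a family of circle maps, Kernel CCA needs $e^{c/\varepsilon}$ samples for accuracy $\varepsilon$ (Theorem 3). The bound also covers local averaging, Volterra series of polynomial size and fixed reservoirs with linear readout.
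- **Need for smoothness.** For $C^r$ responses, every test needs exponentially many samples in the worst case (Theorem 4).

Several ingredients are due to others. Fitting by simulation error is classical [14], as are capacity bounds for recurrent models [15] and entropy bounds for analytic functions [16]. Shumaylov et al. [17] proved that an attractor of dimension above $d-1$ determines an analytic system, and Theorem 2(a) is a quantitative relative of that fact. The dimension argument against linear methods is explained by Hsu [18]. Randomly rotated Blaschke products come from [19], and the transition to chaos for these and related maps is studied in [20, 21]. To our knowledge, the detection guarantee and the two lower bounds are new.

Section 2 defines the index and section 3 proves the guarantees. Section 4 makes the comparison with Kernel CCA, section 5 treats finite smoothness, and section 6 fixes the parameters. Section 7 concludes.

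## 2. Kernel Copy of the Response System

Let $Z_t=(x_t,y_t)$, $t\in\mathbb Z$, be a stationary process in $Q=[-1,1]^d$, with $x_t\in\mathbb R^p$, $y_t\in\mathbb R^q$, $d=p+q$, and
$$y_{t+1}=F(x_t,y_t).$$
The process may be deterministic, with randomness only in its initial state. We record $x_t$ and $Y_t=Py_t+\xi_t$, where $P$ selects some components. The errors $\xi_t$ are i.i.d., independent of $Z$, centred and bounded by $b$, and $v=\mathbb E|\xi_0|^2$ is known.

Let $\mathcal X$ be the σ-field generated by the driving signal. The *synchronization defect* is
$$D=\mathbb E\,\big|Py_0-\mathbb E[Py_0\mid\mathcal X]\big|^2 .$$
It vanishes exactly when the observed response is a function of the drive.

We assume the following mixing property, with constants $K,\tau\ge1$.

**(M)** Let $f$ and $h$ be $[0,1]$-valued functions of at most $J$ of the variables $Z_t$, with $t\le0$ for $f$ and $t\ge n\ge1$ for $h$. If both are Lipschitz with constant $\Lambda\ge1$ in each variable separately, then $|\mathrm{Cov}(f,h)|\le(2\Lambda J)^Ke^{-n/\tau}$.

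Exponentially strongly mixing sequences satisfy (M). So do Hölder images of Gibbs states on mixing subshifts of finite type, as one sees by approximating each $Z_t$ by a function of nearby symbols. This includes mixing Axiom A attractors [22]. Below, $C$ and $c$ are positive constants depending only on $d,K,b$, unless stated otherwise.

Let $T_\nu$, $\nu\in\mathbb N_0^d$, be the products of Chebyshev polynomials. For $R\ge2$ we use the kernel
$$\mathcal K_R(z,z')=\sum_\nu e^{-2|\nu|/R}\,T_\nu(z)T_\nu(z').$$
In its reproducing kernel Hilbert space, $\sum c_\nu T_\nu$ has squared norm $\sum c_\nu^2e^{2|\nu|/R}$. Let $\mathcal F_R$ be the set of maps $G:Q\to\mathbb R^q$ whose components have norm at most $R$. Their coefficients satisfy $|c_\nu|\le Re^{-|\nu|/R}$, and we need three facts.

1. Since $|T_n'|\le n^2$, every $G\in\mathcal F_R$ is Lipschitz with constant $\Lambda_0=R^C\ge2$.
2. For $\eta\le1/2$, the set $\mathcal F_R$ has an $\eta$-net in the uniform norm with log-cardinality at most $CR^d\log^{d+1}(R/\eta)$. To obtain it, discard the terms with $|\nu|>CR\log(R/\eta)$ and round the others towards zero.
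3. The members of $\mathcal F_R$ extend holomorphically, with a common bound, to a product $U$ of Bernstein ellipses around $Q$. Conversely, every real-analytic map on $Q$ has geometrically decaying coefficients, so it lies in $\mathcal F_R$ for all large $R$.

Fix a probability measure $m$ on $[-1,1]^q$, possibly a point mass, and let $\Pi$ be the nearest-point projection onto this cube. The *copy* with rule $G$ starts at time $t-k$ from a state $y'_{t-k}$ drawn from $m$, and follows
$$y'_{j+1}=\Pi G(x_j,y'_j).$$
Let $\Psi_G(t)$ be the average of $y'_t$ over the initial state. It is a function of $x_{t-k},\dots,x_{t-1}$ alone. By fact 1 it is $\Lambda_0^k$-Lipschitz in each of these, and
$$|\Psi_G(t)-\Psi_{G'}(t)|\le\Lambda_0^k\,\|G-G'\|_\infty. \tag{1}$$

Put
$$S_k(G)=\mathbb E|Py_0-P\Psi_G(0)|^2,\qquad S_k=S_k(F).$$
Since $\Psi_G$ is a function of the drive, $S_k(G)\ge D$ for every $G$. When $m$ is a point mass, $S_k$ is the mean square error of a physical auxiliary system after $k$ steps. Our index is
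$$\hat S=\min_{G\in\mathcal F_R}\hat S(G),\qquad \hat S(G)=\frac1N\sum_{t=1}^N|Y_t-P\Psi_G(t)|^2-v .$$
For a minimizer $\hat G$, the quantities $P\Psi_{\hat G}(t)$ and $Y_t$ play the part of the canonical variates in [5].

## 3. Detecting Generalized Synchronization by the Kernel Copy

### 3.1. Quantitative Characterization

For $k\ge1$ and $0<\varepsilon\le1/2$, write
$$H=R^d\big(k\log R+\log(1/\varepsilon)\big)^{d+1}.$$

**Theorem 1.** *Assume (M), and let $N\ge C\tau H^2\varepsilon^{-3}$. With probability at least $1-e^{-H}$,*
$$\sup_{G\in\mathcal F_R}|\hat S(G)-S_k(G)|\le\varepsilon. \tag{2}$$
*On this event $\hat S\ge D-\varepsilon$. If $F\in\mathcal F_R$, then also $\hat S\le S_k+\varepsilon$ and $S_k(\hat G)\le S_k+2\varepsilon$.*

The rule "report GS if $\hat S\le2\varepsilon$" thus separates systems with $S_k\le\varepsilon$ from systems with $D>3\varepsilon$. The bound $\hat S\ge D-\varepsilon$ does not use analyticity, so a misspecified model cannot conceal a defect.

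### 3.2. Influence of Sample Size

The copy may amplify perturbations by $e^{Ck}$. We therefore need a deviation bound that depends only on the logarithm of the Lipschitz constant.

**Lemma 1.** *Let $k\ge0$, and let $\ell_t=\ell(Z_{t-k},\dots,Z_t,\xi_t)\in[0,1]$ be $\Lambda$-Lipschitz in each $Z$ variable, with $\Lambda\ge1$. If $A\ge k+1+\log\Lambda$ and $N\ge C\tau A^2\varepsilon^{-3}$, then*
$$\mathbb P\Big(\Big|\frac1N\sum_{t=1}^N\ell_t-\mathbb E\ell_0\Big|>\varepsilon\Big)\le4e^{-A}.$$

*Proof.* Put $M=\lceil2A/\varepsilon^2\rceil$ and $n=\lfloor N/M\rfloor$. Then $n-k\ge C'\tau A/\varepsilon$, where $C'$ is as large as we wish if $C$ is large.

Consider $M$ times spaced by $n$. Average over the independent errors and remove one factor at a time by (M). Hoeffding's lemma then gives
$$\mathbb E\prod_{i=1}^Me^{-\varepsilon\ell_{t+in}}\le e^{M(-\varepsilon\mathbb E\ell_0+\varepsilon^2/8)}+E,\qquad E=M\big(2\Lambda M(k+1)\big)^Ke^{-(n-k)/\tau}.$$
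Let $\bar\ell$ be the mean over $1\le t\le nM$. These times split into $n$ such progressions, so by Jensen's inequality the same bound holds for $\mathbb Ee^{-\varepsilon M\bar\ell}$. Hence
$$\mathbb P(\bar\ell\le\mathbb E\ell_0-\varepsilon)\le e^{-7M\varepsilon^2/8}+e^{\varepsilon M}E\le2e^{-A}.$$
The last step holds because $\varepsilon M$ and the logarithm of the prefactor in $E$ are $O(A/\varepsilon)$.

The omitted times change the mean by at most $M/N\le\varepsilon$. Repeat the argument for $1-\ell$, and replace $\varepsilon$ by $\varepsilon/2$. ∎

*Proof of Theorem 1.* The loss $|Y_t-P\Psi_G(t)|^2$ is bounded by $C$, is $C\Lambda_0^k$-Lipschitz in each $Z$ variable, and has mean $S_k(G)+v$.

By (1), it suffices to prove (2) with $\varepsilon/2$ on a net of mesh $c\varepsilon\Lambda_0^{-k}$. By fact 2, this net has log-cardinality at most $CH$. Apply Lemma 1 to the rescaled loss, with $A$ a large multiple of $H$, and take a union bound.

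The other assertions follow from (2) and $S_k(G)\ge D$, using $F$ as a competitor in the minimum. ∎

### 3.3. Comparison with the Auxiliary System Method

The minimization defining $\hat S$ is not convex, but it can often be avoided. Suppose that the whole response is measured without error, so that $Y_t=y_t$. Define
$$\hat F(z)=\sum_{n=1}^N\alpha_n\mathcal K_R(Z_n,z),\qquad \hat F(Z_t)=y_{t+1}\quad(1\le t\le N).$$
This is the interpolant of least norm. It exists and lies in $\mathcal F_R$ whenever $F\in\mathcal F_R$.

Let $\mu$ be the law of $Z_0$. Recall that a set is *pluripolar* if some plurisubharmonic function, not identically $-\infty$, equals $-\infty$ on it.

**Theorem 2.** *Assume (M), $F\in\mathcal F_R$, and one of the following.*

*(a) The measure $\mu$ is not carried by a pluripolar set, and $N\ge C_{\mu,R}\,\tau H^2\varepsilon^{-3}$.*

*(b) At each step of the copy with rule $F$, the law of $(x_j,y'_j)$ is at most $\Gamma\mu$, and $N\ge C\tau H^2(\Gamma k/\varepsilon)^3$.*

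*Then $|\hat S(\hat F)-S_k|\le\varepsilon$ with probability at least $1-2e^{-H}$.*

The outcome of the auxiliary system experiment is thus computed from the record alone. The drive need not be autonomous. For mutually coupled maps the theorem can be applied to each subsystem in turn, giving the two directional errors of [23]. Direction was left open in [5].

Condition (a) holds if $\mu$ is not carried by a set of Hausdorff dimension at most $d-1$. Indeed, a pluripolar set meets almost every real line of a given direction in a polar set, which has dimension zero. The slicing theorem [24, ch. 10] then bounds the dimension of its real part by $d-1$.

Condition (b) holds when the drive is i.i.d., $y_t$ is independent of $(x_s)_{s\ge t}$, and $m$ is at most $\Gamma$ times the law of $y_0$. For if the copy were started from the law of $y_0$, each $(x_j,y'_j)$ would have law $\mu$.

**Lemma 2.** *Under (a) there are $\alpha,\delta>0$ with the following property. If $f$ is holomorphic on $U$, $|f|\le1$, and $\mu(|f|>\eta)\le\delta$ for some $\eta\in(0,1)$, then $\sup_Q|f|\le\eta^\alpha$.*

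*Proof.* Otherwise there are $f_j,\eta_j$ with $\mu(|f_j|>\eta_j)\le2^{-j}$ and $\sup_Q|f_j|>\eta_j^{4^{-j}}$. The plurisubharmonic functions
$$u_j=4^j\log|f_j|\,/\log(1/\eta_j)$$
satisfy $u_j\le0$ and $\sup_Qu_j>-1$. Such a family is bounded in $L^1_{\rm loc}(U)$ [25, Theorem 4.1.9]. So $u=\sum2^{-j}u_j$ is plurisubharmonic and not identically $-\infty$.

But $u_j\le-4^j$ outside a set of measure $2^{-j}$. By the Borel–Cantelli lemma, $u=-\infty$ holds $\mu$-almost everywhere, contradicting (a). ∎

*Proof of Theorem 2.* Let $\delta,\eta\le1/2$, with $\log(1/\eta)=O(k\log R+\log(1/\varepsilon))$. For each $G$ in an $\eta$-net of $\mathcal F_R$, put
$$\ell_G=\min\{1,(|G-F|/\eta-1)_+\}.$$
This function is $2\Lambda_0/\eta$-Lipschitz. If $N$ exceeds a suitable multiple of $\tau H^2\delta^{-3}$, Lemma 1 shows that all the empirical means of the $\ell_G$ are within $\delta$ of their expectations, with probability at least $1-e^{-H}$.

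Take $G$ within $\eta$ of $\hat F$. Then $\ell_G=0$ at every sample point, while $\ell_G=1$ wherever $|\hat F-F|>3\eta$. Therefore
$$\mu(|\hat F-F|>3\eta)\le\delta. \tag{3}$$

In case (a), take $\delta$ from Lemma 2 and apply that lemma to the rescaled components of $\hat F-F$. A permitted choice of $\eta$ gives $\|\hat F-F\|_\infty\le c\varepsilon\Lambda_0^{-k}$. By (1), $|S_k(\hat F)-S_k|\le\varepsilon/2$.

In case (b), take $\eta=c\varepsilon\Lambda_0^{-k}$ and $\delta=c\varepsilon/(\Gamma k)$. Hold $\hat F$ fixed and consider a fresh drive. With probability at least $1-\Gamma k\delta$, the copy with rule $F$ avoids the set in (3) at all $k$ steps. The two copies then stay within $3\eta\Lambda_0^k$ of each other. So again $|S_k(\hat F)-S_k|\le\varepsilon/2$.

In both cases, (2) with accuracy $\varepsilon/2$ completes the proof. ∎

## 4. Examples and Comparison with Kernel CCA

### 4.1. A Circle Map at the Onset of Synchronization

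Let the drive $x_t=(\zeta_t,\sigma_t)$ be i.i.d., with $\zeta_t$ uniform on the unit circle and $\sigma_t$ independently uniform on $[-1,1]$. The response is a point $z_t$ of the unit circle, measured without error, and obeys
$$z_{t+1}=\omega_tB(z_t),\qquad \omega_t=\zeta_te^{i\gamma\sigma_t},\qquad B(z)=\frac{z^2-a}{1-az^2}. \tag{4}$$
Here $1/2\le a\le4/5$, and $\gamma\in[0,1]$ is a coupling strength. Let $m$ be uniform on the circle.

In the stationary state, $z_t$ has law $m$ and is independent of $(x_s)_{s\ge t}$. The variables $(Z_t)_{t\ge2}$ are independent of $(Z_t)_{t\le0}$. So (M) holds with absolute constants, and (b) holds with $\Gamma=1$. The poles of $B$ lie outside the square $[-1,1]^2$. Hence a single class $\mathcal F_R$, with $d=5$, contains all these responses.

The conditional Lyapunov exponent is
$$\lambda=\int\log|B'|\,dm=\log\big(2(1-a^2)\big)\in(-\tfrac12,\tfrac12).$$

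We use an auxiliary process in the disc. For $0<s\le1$, let
$$w_0=0,\qquad w_{t+1}=s\,\omega_tB(w_t),\qquad u_t=1-|w_t|^2.$$
The identity $1-|B(w)|^2=(1-a^2)(1-|w|^4)/|1-aw^2|^2$ gives
$$\log u_{t+1}\ge\log u_t+\lambda-I_t+X_t, \tag{5}$$
with equality when $s=1$. Here
$$I_t=-\log(1-u_t/2)\in[u_t/2,\;u_t\log2],\qquad X_t=-\log|1-aw_t^2|^2.$$

Given $(\omega_j)_{j\le t-2}$, the modulus of $w_t$ is fixed and its phase is uniform. Expand $X_t=2\,\mathrm{Re}\sum_{j\ge1}(aw_t^2)^j/j$. This shows that the $X_t$ are martingale differences, bounded by $2\log5$, with conditional variance at least
$$2a^2|w_t|^4\ge\tfrac12-u_t. \tag{6}$$

The variable $w_k$ has the same law as $\tilde w_k=s\omega_{-1}B(s\omega_{-2}B(\cdots s\omega_{-k}B(0)))$. Write $B(z)^n=\sum_jb_{nj}z^j$. For a sequence $\pi=(n_1,\dots,n_l)$ of positive integers, put
$$b_\pi=b_{n_1n_2}\cdots b_{n_{l-1}n_l}b_{n_l0},\qquad |\pi|=\sum_j n_j,\qquad \omega^\pi=\prod_j\omega_{-j}^{n_j}.$$
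Repeated substitution gives, for $n\ge1$,
$$\tilde w_k^{\,n}=\sum_{\pi:\ n_1=n,\ l\le k}b_\pi s^{|\pi|}\omega^\pi. \tag{7}$$
The monomials $\omega^\pi$ are orthonormal. Hence $\mathbb Eu_k$ decreases to a limit, which we call $u_\infty(s)$.

**Proposition 1.** *For the system (4), $S_k$ decreases to $D$, and*
$$\lambda_+/\log2\le D\le S_k\le2\lambda_++Ck^{-1/2}.$$
*In particular, GS holds exactly when $\lambda\le0$.*

*Proof.* Take $s=1$. The mean value property gives
$$\Psi_F(0)=\tilde w_k=\mathbb E[z_0\mid x_{-k},\dots,x_{-1}].$$
So $S_k=\mathbb Eu_k$, and $S_k\downarrow D$ by martingale convergence. Summing (5) gives
$$\sum_{t<k}\mathbb EI_t=k\lambda-\mathbb E\log u_k. \tag{8}$$
The right side is at least $k\lambda$, which yields the lower bound.

For the upper bound, sum (5) from the last time $t_0\le k$ at which $u_{t_0}\ge1/k$. The terms $I_t$ with $t_0\le t<k$ add up to at most $2\log2$. Therefore
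$$-\log u_k\le\log k+k\lambda_-+2\log2+2\max_{j\le k}\Big|\sum_{t<j}X_t\Big|.$$
By Doob's inequality, (8) is at most $k\lambda_++C\sqrt k$. It is also at least $kS_k/2$. ∎

Now take $k=\lceil\varepsilon^{-2}\rceil$ in Theorem 2(b). With $N\ge C\varepsilon^{-33}$ samples and one linear solve, we obtain with probability at least $1-2e^{-H}$
$$\lambda_+/\log2-\varepsilon\;\le\;\hat S(\hat F)\;\le\;2\lambda_++C\varepsilon. \tag{9}$$
This holds uniformly in $a$ and $\gamma$, so the transition is resolved to within a power of $N$. We have not optimized the exponent.

### 4.2. Resolution of Kernel CCA

In Kernel CCA, the variate $f$ on the drive side lies in the span of $N$ kernel functions centred at the recorded drive points. This space is fixed by the driving record, whose law does not involve $\gamma$. If the kernel, its width and the embedding dimension are selected among $N$ candidates, $f$ still lies in such a space, of dimension at most $N^2$.

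The next theorem, applied conditionally on the driving record, therefore bounds the correlation on independent test data. This is the cross-validated index of [5].

**Theorem 3.** *There are absolute constants $c>0$ and $W_0$ with the following property. Let $W\ge W_0$ and $-c/\log W\le\lambda\le0$. Let $\mathcal L$ be any space of square-integrable functions of the drive, of dimension at most $W$ and not depending on $\gamma$. Then, for all $\gamma\in[0,1]$ outside a set of measure $1/W$,*
$$\mathrm{corr}\big(f,g(z_0)\big)^2\le1-\frac{c}{\log W}$$
*for all nonconstant $f\in\mathcal L$ and all nonconstant $g\in L^2(m)$.*

*Proof.* We show that a fraction $c/\log W$ of the variance lies in terms of very high degree, and that these terms are nearly orthogonal for different $\gamma$.

*Step 1: a lower bound for $u_\infty(s)$.* Put $M=W^8$. Choose $s$ with $\beta=1-s^2=M^{-2}$, and let $h=\log(1/\beta)=16\log W$.

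Since $u_t\ge\beta$, the variable $L_t=5+\log(u_t/\beta)$ lies in $[5,h+5]$. The increment in (5) has modulus below 5, so
$$L_{t+1}\ge L_t+\lambda-I_t+X_t\ge0.$$
Squaring and using (6) gives
$$\mathbb EL_{t+1}^2\ge\mathbb EL_t^2-2(h+5)\big(|\lambda|+\mathbb Eu_t\big)+\tfrac12-\mathbb Eu_t.$$
Average over $t<k$ and let $k\to\infty$. If $c$ is small, then $|\lambda|\le1/(8(h+5))$, and we obtain
$$u_\infty(s)\ge\frac1{4(2h+11)}.$$

*Step 2: the terms of high degree.* Since $D=0$, formula (7) with $s=1$ converges in $L^2$ to
$$z_0^n=\sum_{n_1=n}b_\pi\omega^\pi,\qquad \sum_{n_1=n}b_\pi^2=1.$$
For the value of $s$ in step 1, formula (7) and $|w_k|^{2n}\le|w_k|^2$ give $\sum_{n_1=n}b_\pi^2s^{2|\pi|}\le1-u_\infty(s)$. As $1-s^{2|\pi|}\le\beta|\pi|$, it follows that for every $n\ge1$,
$$\sum_{n_1=n,\ |\pi|\ge M}b_\pi^2\ \ge\ u_\infty(s)-\beta M\ \ge\ \frac{c_1}{\log W}. \tag{10}$$

*Step 3: near orthogonality.* Work in the complex $L^2$ space of the drive. Consider products of an arbitrary function of the $\sigma_j$ with a monomial in the $\zeta_j$ whose exponents have absolute sum at least $M$. Let $\Theta$ be the orthogonal projection onto their closed span.

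For $n\ne0$ put $V_\gamma^n=\Theta z_0^n$. Negative $n$ give the complex conjugates. Vectors with different $n$ are orthogonal for all values of the coupling, because $\zeta_{-1}$ has different exponents in them.

We use $|\sin t/t|\le(1+t^2/3)^{-1/2}$, which follows from $\sin^{-2}t\ge t^{-2}+1/3$. Averaging over the $\sigma_j$ gives
$$|\langle V_\gamma^n,V_{\gamma'}^n\rangle|\le\sum_{n_1=|n|,\ |\pi|\ge M}b_\pi^2\prod_j\left|\frac{\sin((\gamma-\gamma')n_j)}{(\gamma-\gamma')n_j}\right|\le\Big(1+\frac{(\gamma-\gamma')^2M}{3}\Big)^{-1/2}.$$
Schur's test for this Gram kernel shows that every unit vector $e$ satisfies
$$\int_0^1\sum_{n\ne0}|\langle e,V_\gamma^n\rangle|^2\,d\gamma\le CM^{-1/2}\log M.$$

Let $\Theta'$ be the projection onto the complex span of $\Theta\mathcal L$. Sum the last bound over an orthonormal basis of that space and apply Markov's inequality. Outside a set of $\gamma$ of measure $1/W$,
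$$\sum_{n\ne0}\|\Theta'V_\gamma^n\|^2\le CW^{-2}\log W. \tag{11}$$

*Step 4: conclusion.* Normalize $g=\sum_{n\ne0}g_nz^n$ so that $\sum|g_n|^2=1$. The projection $\Theta$ annihilates constants. For $f\in\mathcal L$ and any constant $f_0$, (10), (11) and the Cauchy–Schwarz inequality give
$$\|g(z_0)-f-f_0\|^2\ge\|\Theta g(z_0)\|^2-\|\Theta'\Theta g(z_0)\|^2\ge\frac{c_1}{\log W}-\frac{C\log W}{W^2}.$$
Minimizing the left side over multiples of $f$ and over $f_0$ gives $1-\mathrm{corr}^2$. ∎

The systems in Theorem 3 are synchronized, so their true maximal correlation is one. Kernel CCA misses this value by at least $c/\log N$, whatever the kernels and the regularization.

For comparison, take $\lambda>0$ and $g=\mathrm{Re}\,z$. Proposition 1 shows that the true squared maximal correlation is at least $1-D\ge1-2\lambda$. So the value Kernel CCA attains on these synchronized systems is below the true value for unsynchronized systems with $\lambda$ of order $1/\log N$. Accuracy $\varepsilon$ requires $N\ge e^{c/\varepsilon}$, against the polynomial length in (9).

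Delay embedding of the response is no remedy. The ratio $z_0/B(z_{-1})=\omega_{-1}$ is a function of the drive for every $\lambda$, so the true maximal correlation is then one with or without GS.

Nearest-neighbour predictors also lie in a space of the kind in Theorem 3. So do polynomially many Volterra terms, and linear readouts of a fixed reservoir of polynomial size. Trained recurrent networks are not covered.

### 4.3. A Response Driven by the Baker's Map

The separation also occurs with a deterministic planar driver. For an integer $T\ge2$, take the baker's map with three strips of areas $(1-1/T)/2$, $1/T$ and $(1-1/T)/2$. Let $x_t\in\{-1,0,1\}$ be the label of the strip visited at time $t$. These labels are i.i.d. The polynomial response
$$z_{t+1}=1-x_t^2+(x_t^2\cos\gamma+ix_t\sin\gamma)\,z_t^2$$
is reset to $1$ when $x_t=0$, and equals $e^{i\gamma x_t}z_t^2$ otherwise.

A reset erases the past. Hence (M) holds with $\tau=T$ and $K=3$, and $S_k\le4(1-1/T)^k$ when $m$ is the point mass at $1$. By Theorem 1, the kernel copy reproduces the response with mean square error $\varepsilon$ from a record of length polynomial in $T$ and $1/\varepsilon$.

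**Proposition 2.** *For every $W$-dimensional space $\mathcal L$ of square-integrable complex functions of the drive, the average of $\mathrm{dist}(z_0,\mathcal L)^2$ over $\gamma\in[0,2\pi]$ is at least $1/4-W2^{-T}$.*

*Proof.* Let $x_{-l-1}$ be the most recent zero before time $0$. Then $z_0=e^{i\gamma n}$, where $n=\sum_{j=1}^l2^{j-1}x_{-j}$.

The event $E=\{l\ge T\}$ has probability at least $1/4$. Given $l$, the $2^l$ sign patterns are equally likely and give distinct values of $n$. So $\mathbb P(E,\,n=j)\le2^{-T}$ for each $j$.

For a unit vector $e$, Parseval's identity shows that the average of $|\langle e,1_Ez_0\rangle|^2$ over $\gamma$ is
$$\sum_j|\langle e,1_{E\cap\{n=j\}}\rangle|^2\le2^{-T}.$$
Sum this over an orthonormal basis of $1_E\mathcal L$, and use $\mathrm{dist}(z_0,\mathcal L)\ge\mathrm{dist}(1_Ez_0,1_E\mathcal L)$. ∎

## 5. Responses of Finite Smoothness

The next result concerns arbitrary tests, including those based on trained networks.

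**Theorem 4.** *Fix an integer $r\ge1$. For each integer $T\ge2$ there are a drive and two families of scalar responses, bounded in $C^r$ independently of $T$, with these properties.*

- *Both families satisfy (M) with $\tau=CT^2$ and an absolute $K$.*
- *In the first family $S_k\le Ce^{-k/(CT^2)}$, and in the second $D\ge1/4$.*
- *For every test based on $N\le2^{T/(2r)}/2$ noise-free samples, the two worst-case error probabilities sum to at least $1/2$.*

*Proof.* Let $e_t$ be i.i.d. coins equal to $1$ with probability $1/T$. Set a flag $\theta_t=1$ if $e_t=1$ and $e_{t-1}=\dots=e_{t-T}=0$, and set $\theta_t=0$ otherwise. Flags are more than $T$ steps apart, and $\mathbb P(\theta_t=1)\ge1/(4T)$. Let $L=\lfloor2^{T/r}\rfloor$, and let $\sigma_t$ be i.i.d. uniform on $\{\pm1/L,\dots,\pm1\}$, independent of the coins. The drive is $x_t=(\theta_t,\sigma_t)$.

Choose a smooth odd map $\phi$ of $[-1,1]$ with $\phi(y)=2y$ for $|y|\le1/4$ and $\phi(y)=\mathrm{sign}\,y$ for $|y|\ge1/2$. For each choice of signs $\chi(1/L),\dots,\chi(1)$, use bump functions to extend $\chi$ to a smooth odd function with $\|\chi\|_{C^r}\le C_rL^r$. The two families are
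$$F_0=(1-\theta)\phi(y)+2^{-T}\theta\chi(\sigma),\qquad F_1=(1-\theta)\phi(y)+2^{-T}\theta\chi(\sigma)\,y.$$
They are bounded in $C^r$ because $L^r\le2^T$.

Between flags, $\phi$ carries $\pm2^{-T}$ to $\pm1$. At a flag, $F_0$ replaces the sign of $y$ by $\chi(\sigma_t)$, while $F_1$ multiplies it by $\chi(\sigma_t)$. For $F_1$ we use the stationary state in which, given the drive, the two orbits $\pm y$ are equally likely. Then
$$D=\mathbb Ey_0^2\ge\mathbb P(e_{-1}=\dots=e_{-T}=0)\ge1/4.$$

In both families the sign after a flag is fair and independent of all earlier data. Splitting $n$ steps into blocks of length $T+1$ shows that, except with probability $Ce^{-n/(CT^2)}$, they contain a flag determined by coins inside these steps. This proves (M). It also proves the bound on $S_k$ for $F_0$, whose copy agrees with the response after one flag.

Now draw the signs defining $\chi$ independently at random. Consider the values $|\sigma_t|$ at the flags in the record and at the last flag before it. They are distinct with probability at least $1-N^2/L\ge1/2$. For every such drive, the successive signs of the response are independent and fair in both families, and $|y_t|$ is the same function of the flags. The two mixtures of record laws therefore differ by at most $1/2$ in total variation, which proves the last claim. ∎

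## 6. Choice of Kernel Parameters

The radius of analyticity, the mixing time and the synchronization time need not be known. Choose
$$R=\log N,\qquad k_N=\lfloor N^{1/(4d+4)}\rfloor,\qquad \varepsilon=N^{-1/8}.$$
Then $H^2\varepsilon^{-3}\le(\log N)^CN^{7/8}$, the probabilities $e^{-H}$ are summable, and any analytic $F$ eventually belongs to $\mathcal F_R$. Theorem 1 and the Borel–Cantelli lemma give the following.

**Corollary.** *For every system satisfying (M) with $F$ real-analytic on $Q$, almost surely for all large $N$,*
$$D-N^{-1/8}\le\hat S\le S_{k_N}+N^{-1/8}.$$

Hence $\hat S\to D$ whenever $S_k\to D$. The rule "report GS if $\hat S\le1/\log N$" makes only finitely many errors on every such system for which either $D>0$ or $S_k$ decays at least as a power of $k$. This covers the whole family (4), including its critical point.

## 7. Conclusion

Representing the update rule by a kernel reduces the record length needed near the onset of GS from exponential to polynomial. The resulting index is directional, comes with finite-sample bounds, and supplies global coordinates through the fitted copy. In our examples, no choice of kernels in Kernel CCA achieves the same resolution.

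The guarantee has costs. The drive must be recorded exactly, and mixing is assumed; we have not verified it for the Hénon and Rössler–Lorenz examples of [5]. Outside the cases of Theorem 2 the optimization is not convex. Our polynomial exponents are large, so the advantage proved here is asymptotic, and we report no numerical experiments. Theorem 4 shows that analyticity cannot be replaced by any finite order of smoothness. Finding the optimal exponents remains open.
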